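\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\ist}{IST}
\DeclareMathOperator{\cl}{cl}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newenvironment{proofclaim}{\noindent\emph{Proof of claim. }}{\hfill$\lozenge$\par\medskip}

\title{The Itai--Zehavi Conjecture Holds up to a Constant Factor\\ for Star-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanning trees of a graph with a common root are \emph{independent} if, for every vertex $v$, their paths from $v$ to the root are pairwise internally disjoint. The Itai--Zehavi Conjecture asserts that every $k$-connected graph has $k$ independent spanning trees at any root. The best published general bound is $\Omega(k/\log^2 n)$ for graphs on $n$ vertices.

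We prove the conjecture up to a constant factor for graphs that exclude a fixed induced star: every $k$-connected graph with no induced $K_{1,r+1}$ has $\floor{k/(400r^2)}$ independent spanning trees at any root. There is no assumption on the order, the degrees or the expansion of the graph. In particular, claw-free graphs, unit disk graphs and line graphs of hypergraphs of bounded rank have a number of independent spanning trees that is linear in their connectivity.

Such a bound cannot come from disjoint connected dominating sets, since a $k$-connected claw-free graph may have only $(1+o(1))k/\log k$ of them.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and $\rho$ a vertex of $G$, called the \emph{root}. Spanning trees $T_1,\dots,T_t$ of $G$ are \emph{independent at $\rho$} if, for every vertex $v\ne\rho$, no two of the paths from $v$ to $\rho$ in $T_1,\dots,T_t$ share an edge or an internal vertex. Itai and Rodeh~\cite{IR88} studied such trees for reliable broadcasting: if a message is sent from $\rho$ along each tree and $t-1$ other vertices fail, then every remaining vertex receives it. We write $\ist(G)$ for the largest $t$ such that $G$ has $t$ independent spanning trees at every root.

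Clearly $\ist(G)\le\kappa(G)$, where $\kappa(G)$ is the connectivity of $G$. Itai and Zehavi conjectured that equality always holds, which would be a global form of Menger's Theorem.

\begin{conj}[Itai, Zehavi, 1989~\cite{ZI89}]\label{conj:IZ}
For every $k$-connected graph $G$, we have $\ist(G)\ge k$.
\end{conj}

This has been proved for $k=2$~\cite{IR88}, for $k=3$~\cite{CM88,ZI89}, for $k=4$~\cite{CLY06}, and for planar graphs~\cite{Huc99}. For large $k$, the first question is whether it gives the right order of magnitude, that is, whether $\ist(G)=\Omega(k)$.

\paragraph{Connected dominating sets}
From $t$ disjoint connected dominating sets one obtains $t$ independent spanning trees, by attaching to each set all the other vertices as leaves. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK17} found $\Omega(k/\log^2n)$ such sets in every $k$-connected graph on $n$ vertices. To our knowledge this is still the best published general bound on $\ist(G)$. It says nothing when $n$ is very large compared to $k$. Moreover, the method cannot reach a linear bound, as some $k$-connected graphs have only $O(k/\log n)$ disjoint connected dominating sets~\cite{CGK14}. Even in $d$-regular spectral expanders, it gives only about $d/\log d$ trees~\cite{DK24}.

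\paragraph{Linear bounds}
Answering a question of Dragani\'c and Krivelevich~\cite{DK24}, Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW25} removed the logarithmic loss for random graphs and random regular graphs. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY25} obtained further results for random and pseudorandom graphs. These proofs rely on expansion. In a structural direction, Hasunuma~\cite{Has22} proved that a $2k$-connected line graph $L(F)$ has $k$ completely independent spanning trees, provided that $F$ has minimum degree at least $2k$ or is not super edge-connected. Such trees again correspond to disjoint connected dominating sets.

We prove a linear bound for every class defined by forbidding an induced star. A graph is \emph{$K_{1,r+1}$-free} if no vertex has $r+1$ pairwise non-adjacent neighbours.

\begin{thm}\label{thm:main}
Let $r\ge2$ be an integer. If $G$ is a $k$-connected $K_{1,r+1}$-free graph, then
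\[
\ist(G)\ge\floor{\frac{k}{400r^2}}.
\]
\end{thm}

For fixed $r$, this determines $\ist(G)$ up to a constant factor. Graphs of independence number at most $r$ and line graphs of hypergraphs of rank $r$ are $K_{1,r+1}$-free. Claw-free graphs, which include all line graphs, form the case $r=2$, and unit disk graphs are $K_{1,6}$-free~\cite{MBHRR95}.

\begin{cor}\label{cor:classes}
At any root, a $k$-connected claw-free graph has $\floor{k/1600}$ independent spanning trees, and a $k$-connected unit disk graph has $\floor{k/10000}$.
\end{cor}

We do not settle the constant-factor question for arbitrary graphs, and we have not optimised the constant. The logarithmic obstruction is already present among claw-free graphs, as we deduce from a construction in~\cite{CDLPZ26}.

\begin{prop}\label{prop:barrier}
There are claw-free graphs of arbitrarily large connectivity $k$ with at most $(1+o(1))k/\log k$ disjoint dominating sets.
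\end{prop}

The proof of Theorem~\ref{thm:main} therefore builds disjoint connected sets $D_1,\dots,D_t$ that dominate only part of the graph. We pack small highly connected subgraphs, called \emph{cores}, and join them by $t$ disjoint systems of short paths, using few vertices of each core. All the unused vertices of the cores are dominated by every $D_i$, and they serve as relays for the rest of the graph. A vertex outside the cores may have all its neighbours in $D_1\cup\dots\cup D_t$. Its path in one tree must then pass through the set reserved for another tree, and we show that this can be done without collisions.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} contains three elementary lemmas on graphs and a lemma on matroid bases. In Section~\ref{sec:barrier}, we prove Proposition~\ref{prop:barrier}. In Section~\ref{sec:criterion}, we give a criterion for the existence of independent spanning trees in an arbitrary graph. In Section~\ref{sec:stars}, we verify it for star-free graphs, which proves Theorem~\ref{thm:main}. Section~\ref{sec:open} lists some open problems.

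\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple unless they are called multigraphs. We write $[t]\coloneqq\{1,\dots,t\}$, and $\alpha(G)$ for the independence number of $G$. A graph is \emph{$m$-connected} if it has more than $m$ vertices and stays connected after the deletion of fewer than $m$ vertices. A set $D\subseteq V(G)$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$, and \emph{connected} if $G[D]$ is connected. The closure operator of a matroid is denoted by $\cl$.

\subsection{Independence number and connectivity}

The following lemmas are standard, and we prove them to keep the paper self-contained.

\begin{lemma}\label{lem:dense}
Let $r,m\ge1$ be integers. Every graph $F$ with $\alpha(F)\le r$ and more than $(2r-1)m$ vertices has an $m$-connected induced subgraph.
\end{lemma}

\begin{proof}
We use induction on $r$. The graph $F$ has more than $m$ vertices, and it is complete if $r=1$. If $F$ is not $m$-connected, then deleting fewer than $m$ vertices leaves two non-empty sets $V_1,V_2$ with no edge between them. Let $r_i\coloneqq\alpha(F[V_i])\ge1$, so that $r_1+r_2\le r$. If $|V_i|\le(2r_i-1)m$ for both $i$, then $F$ has fewer than $(2r-2)m+m$ vertices, a contradiction. So the induction hypothesis applies to $F[V_1]$ or to $F[V_2]$.
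\end{proof}

\begin{lemma}[Duchet, Meyniel, 1982~\cite{DM82}]\label{lem:DM}
Every connected graph $F$ with $\alpha(F)\le r$ has a connected dominating set of at most $2r-1$ vertices.
\end{lemma}

\begin{proof}
Start with a set $Q$ consisting of one vertex. While $Q$ is not dominating, choose a vertex $x$ at distance $2$ from $Q$, and add $x$ to $Q$ together with a neighbour of $x$ that is adjacent to $Q$. The initial vertex and the successive vertices $x$ are pairwise non-adjacent, so there are at most $r-1$ steps.
\end{proof}

The next lemma is the toughness bound of Matthews and Sumner~\cite{MS84}, stated for arbitrary stars.

\begin{lemma}\label{lem:tough}
Let $F$ be a $\kappa$-connected $K_{1,r+1}$-free graph with $\kappa\ge1$, and let $Z\subseteq V(F)$. Then $F-Z$ has at most $1+r|Z|/\kappa$ components.
\end{lemma}

\begin{proof}
If $F-Z$ has at least two components, then each of them has at least $\kappa$ neighbours in $Z$. Each vertex of $Z$ has neighbours in at most $r$ components. The bound follows by double counting.
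\end{proof}

\subsection{Matroid bases with disjoint resources}

We shall have to choose several spanning trees of an auxiliary multigraph whose edges compete for common resources. The next lemma is a matroid version of Haxell's matchability condition~\cite{Hax95}, proved by her alternating-tree method. Statements of this kind also follow from the topological theorem of Aharoni and Berger~\cite{AB06}, and alternating trees are combined with matroids in~\cite{DRZ20}. We give a full proof of the form that we use.

\begin{lemma}\label{lem:matroid}
Let $M$ be a matroid of rank $n$ on a finite set $E$. For each $e\in E$, let $R(e)$ be a non-empty set of size at most $q$. Suppose that, for every independent set $I$ with $|I|<n$ and every set $Y$ with
\[
|Y|\le 2q\,(n-|I|-1),
\]
there is $e\in E\setminus\cl(I)$ with $R(e)\cap Y=\emptyset$. Then $M$ has a basis whose elements $e$ have pairwise disjoint sets $R(e)$.
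\end{lemma}

\begin{proof}
Call $I\subseteq E$ a \emph{packing} if the sets $R(e)$, $e\in I$, are pairwise disjoint. Let $\nu$ be the maximum size of an independent packing, and suppose that $\nu<n$.

Consider an independent packing $I$ of size $\nu$ and elements $e_1,\dots,e_\ell$ of $E$, where $\ell\ge0$. Put
\[
B_j\coloneqq\{f\in I: R(f)\cap R(e_j)\ne\emptyset\}
\qquad\text{and}\qquad
I_j\coloneqq I\setminus(B_1\cup\dots\cup B_{j-1}).
\]
We call $(I;e_1,\dots,e_\ell)$ a \emph{chain} if
\begin{enumerate}[label=(\alph*)]
\item $e_j\notin\cl(I_j)$ for every $j\in[\ell]$,
\item the sets $B_1,\dots,B_\ell$ are pairwise disjoint, and
\item the sets $R(e_1),\dots,R(e_\ell)$ are pairwise disjoint.
\end{enumerate}
Chains exist (take $\ell=0$), and by (c) there are finitely many. Choose one for which the sequence $(|B_1|,\dots,|B_\ell|,\infty)$ is lexicographically smallest.

Suppose first that no $B_j$ is empty. Let $B\coloneqq B_1\cup\dots\cup B_\ell$, so that $|B|\ge\ell$. Let $Y$ be the union of the sets $R(e)$ over $e\in B\cup\{e_1,\dots,e_\ell\}$. Since $\nu<n$,
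\[
|Y|\le 2q|B|\le 2q\,(n-|I\setminus B|-1).
\]
By hypothesis, there is $e_{\ell+1}\notin\cl(I\setminus B)$ with $R(e_{\ell+1})\cap Y=\emptyset$. Then $(I;e_1,\dots,e_{\ell+1})$ is a chain with a smaller sequence, a contradiction.

So $B_j=\emptyset$ for some $j$. Then $e_j\notin I$, and $I\cup\{e_j\}$ is a packing. By the choice of $\nu$ it contains a circuit $C$, and $e_j\in C$. By (a), $C$ meets $B_1\cup\dots\cup B_{j-1}$. Let $h<j$ be the least index such that $C$ meets $B_h$, and choose $f\in C\cap B_h$. The set $I'\coloneqq(I\setminus\{f\})\cup\{e_j\}$ is an independent packing of size $\nu$.

We check that $(I';e_1,\dots,e_h)$ is a chain. By (b) and (c), its associated sets are $B_1,\dots,B_{h-1},B_h\setminus\{f\}$, so (b) and (c) still hold. Let $g\le h$. The choice of $h$ gives $C\setminus\{e_j\}\subseteq I_g$, hence $e_j\in\cl(I_g)$. The set that replaces $I_g$ is $(I_g\setminus\{f\})\cup\{e_j\}$. It is contained in $\cl(I_g)$, so its closure does not contain $e_g$, and (a) holds as well. This chain has a smaller sequence, which is again a contradiction.
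\end{proof}

\section{Graphs with high connectivity and few disjoint dominating sets}\label{sec:barrier}

The \emph{domatic number} of a graph is the maximum number of pairwise disjoint dominating sets. We use the following construction.

\begin{thm}[Chuet, Djelloul, La, Pirot, Zaredehabadi, 2026~\cite{CDLPZ26}]\label{thm:alpha2}
For arbitrarily large $\delta$, some graph $G$ with $\alpha(G)=2$ and minimum degree $\delta$ has domatic number at most $(1+o(1))\delta/\log\delta$.
\end{thm}

These graphs are claw-free, so it remains to bound their connectivity from below.

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Let $G$ be given by Theorem~\ref{thm:alpha2}, and let $S$ be a separator of size $k\coloneqq\kappa(G)$. As $\alpha(G)=2$, the graph $G-S$ consists of two cliques $A$ and $B$, and every vertex of $S$ is adjacent to all of $A$ or to all of $B$. So any vertex of $A$ forms a dominating set with any vertex of $B$. Both cliques have at least $\delta+1-k$ vertices, and therefore $\delta+1-k\le(1+o(1))\delta/\log\delta$. Since $k\le\delta$, we obtain $k=(1-o(1))\delta$, and the result follows.
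\end{proof}

\section{From connected sets to independent trees}\label{sec:criterion}

In this section, $G$ is an arbitrary graph with a root $\rho$. Let $D_1,\dots,D_t$ be pairwise disjoint subsets of $V(G)\setminus\{\rho\}$ such that each $D_i\cup\{\rho\}$ is connected. We refer to the indices $i\in[t]$ as \emph{colours}. A vertex $v\neq\rho$ \emph{sees} the colour $i$ if it belongs to $D_i$ or has a neighbour in $D_i$. A \emph{relay} is a vertex outside $D_1\cup\dots\cup D_t\cup\{\rho\}$ that sees every colour.

In~\cite{HLMPW25}, a vertex reaches the colours that it does not see through distinct neighbours lying outside all the sets $D_i$. The following criterion adds one more layer of vertices, whose neighbours may lie in these sets.

\begin{thm}\label{thm:criterion}
Let $s,\lambda\ge1$ be integers. Let $C_1,\dots,C_p$ be pairwise disjoint subsets of $V(G)\setminus\{\rho\}$, each of size at most $s$, and let $K$ be their union. Suppose that
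\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $j\in[p]$, each vertex of $C_j$ is adjacent to at least $t+s/\lambda$ relays in $C_j$, and
\item each vertex outside $K\cup\{\rho\}$ has at least $2t(\lambda+1)$ neighbours in $K$.
\end{enumerate}
Then $G$ has $t$ spanning trees that are independent at $\rho$.
\end{thm}

\begin{proof}
For every vertex $v\ne\rho$ and every colour $i$, we choose a neighbour $\pi_i(v)$ of $v$, which will be its parent in the $i$-th tree. We do so in three steps.

\medskip\noindent\emph{Step 1: $v$ sees $i$.}
The \emph{depth} of a vertex of $D_i\cup\{\rho\}$ is its distance from $\rho$ in $G[D_i\cup\{\rho\}]$. If $v\in D_i$, let $\pi_i(v)$ be a neighbour of $v$ of minimum depth in $D_i\cup\{\rho\}$. If $v\notin D_i$, let $\pi_i(v)$ be a neighbour of $v$ of minimum depth in $D_i$.

\medskip\noindent\emph{Step 2: $v\in C_j$ does not see $i$.}
We take for $\pi_i(v)$ a relay in $C_j$ adjacent to $v$, subject to two conditions on the choices made in this step. First, each vertex receives distinct relays for distinct colours. Second, for each colour, each relay is chosen by at most $\lambda$ vertices.

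We treat the pairs $(v,i)$ one at a time. The first condition excludes at most $t-1$ relays. Only vertices of $C_j$ choose relays in $C_j$, so the second condition excludes at most $s/\lambda$ relays. By (i), a choice is always available.

\medskip
For $u\in K$, let $S_i(u)\coloneqq\{u\}$ if $u$ sees $i$, and $S_i(u)\coloneqq\{u,\pi_i(u)\}$ otherwise. The second condition of Step 2 gives
\begin{equation}\label{eq:spread}
\bigl|\{u\in K: x\in S_i(u)\}\bigr|\le\lambda+1
\qquad\text{for every vertex $x$ and every colour $i$.}
\end{equation}

\noindent\emph{Step 3: $v\notin K$ does not see $i$.}
Fix $v$, and let $J$ be the set of colours that it does not see. For each $i\in J$ we choose a neighbour $\pi_i(v)\in K$ of $v$. We require that the sets $S_i(\pi_i(v))$, $i\in J$, be pairwise disjoint and avoid the vertices $\pi_l(v)$, $l\notin J$, chosen in Step 1.

We treat the colours of $J$ one at a time. At each stage there are at most $2(t-1)$ vertices to avoid. By~\eqref{eq:spread}, they exclude at most $2(t-1)(\lambda+1)$ neighbours of $v$ in $K$. By (ii), a choice is always available.

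\medskip
Fix a colour $i$. The map $\pi_i$ sends a vertex of Step 3 into $K$, and a vertex of Step 2 to a vertex that sees $i$. It sends a vertex that sees $i$ into $D_i\cup\{\rho\}$, and it decreases the depth on $D_i$. So iterating $\pi_i$ leads from any vertex $v$ to $\rho$, and the edges $v\pi_i(v)$ form a spanning tree $T_i$. Let $P_i(v)$ be the path from $v$ to $\rho$ in $T_i$.

\begin{claim}\label{cl:depth}
If $v$ sees $l$, then the internal vertices of $P_l(v)$ belong to $D_l$, and none of them other than $\pi_l(v)$ is adjacent to $v$.
\end{claim}

\begin{proofclaim}
The first assertion is immediate from Step 1. No neighbour of $v$ in $D_l$ has smaller depth than $\pi_l(v)$, whereas every vertex that follows $\pi_l(v)$ on $P_l(v)$ does.
\end{proofclaim}

We now fix $v\ne\rho$ and show that the paths $P_1(v),\dots,P_t(v)$ are internally disjoint.

Suppose that $v\in K$. Each internal vertex of $P_i(v)$ belongs to $D_i$ or is the relay chosen for $(v,i)$ in Step 2. These relays are distinct and lie outside the pairwise disjoint sets $D_1,\dots,D_t$, so we are done.

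Suppose that $v\notin K$, and let $J$ be as in Step 3. The internal vertices of $P_i(v)$ belong to $D_i$ if $i\notin J$, and to $S_i(\pi_i(v))\cup D_i$ if $i\in J$. Assume that $x$ is an internal vertex of both $P_i(v)$ and $P_l(v)$, where $i\ne l$. The sets $D_1,\dots,D_t$ are pairwise disjoint, and so are the sets chosen in Step 3. After exchanging $i$ and $l$ if necessary, we thus have $i\in J$ and $x\in S_i(\pi_i(v))\cap D_l$. No relay belongs to $D_l$, so $x=\pi_i(v)$. In particular $x$ is a neighbour of $v$ in $D_l$, and so $v$ sees $l$. Claim~\ref{cl:depth} now gives $x=\pi_l(v)$, which Step 3 forbids.

Finally, two internally disjoint paths from $v$ to $\rho$ can share an edge only if both consist of the edge $v\rho$. But $\pi_i(v)=\rho$ implies $v\in D_i$, which holds for at most one $i$. Hence $T_1,\dots,T_t$ are independent at $\rho$.
\end{proof}

\begin{rk}
Condition (ii) does not involve the sets $D_i$. When constructing them, we therefore only need to limit the number of vertices used in each of the disjoint sets $C_j$. We need no control over the overlapping neighbourhoods of the vertices outside $K$.
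\end{rk}

\section{Star-free graphs}\label{sec:stars}

In this section we prove Theorem~\ref{thm:main}. Let $G$ be a $k$-connected $K_{1,r+1}$-free graph with a root $\rho$, and let $t\coloneqq\floor{k/(400r^2)}$. We may assume that $t\ge1$. Set
\[
m\coloneqq100rt,\qquad s\coloneqq 2rm=200r^2t,\qquad b\coloneqq43rt,\qquad\lambda\coloneqq20r.
\]
Then $k\ge2s=4rm$. The graph $H\coloneqq G-\rho$ is $K_{1,r+1}$-free and $(k-1)$-connected, and $k-1\ge3rm$.

\subsection{Cores and clusters}

A \emph{core} is a set $C\subseteq V(H)$ such that $|C|\le s$, the graph $G[C]$ is $m$-connected, and $\alpha(G[C])\le r$. Any $s$ vertices of $H$ with a common neighbour in $G$ induce a graph of independence number at most $r$. By Lemma~\ref{lem:dense}, they contain a core. In particular, there is a core $C_1$ in the neighbourhood of $\rho$.

We extend $C_1$ to a maximal family $C_1,\dots,C_p$ of pairwise disjoint cores, and we write
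\[
K\coloneqq C_1\cup\dots\cup C_p\qquad\text{and}\qquad L\coloneqq V(H)\setminus K.
\]

\begin{lemma}\label{lem:cores}
Every vertex of $L$ has at least $s$ neighbours in $K$, and there is a matching between $L$ and $K$ that covers $L$.
\end{lemma}

\begin{proof}
By maximality, $L$ contains no core. So every vertex has at most $s-1$ neighbours in $L$. A vertex of $L$ has at least $k-1$ neighbours in $H$, hence at least $k-s\ge s$ neighbours in $K$. In the bipartite graph between $L$ and $K$, the degrees are therefore at least $s$ in $L$ and less than $s$ in $K$. The matching exists by Hall's Theorem.
\end{proof}

Fix such a matching. For $v\in L$, let $a(v)$ be the vertex of $K$ matched to $v$, and for $v\in K$, let $a(v)\coloneqq v$. Every vertex of $K$ has at most two preimages under $a$. The \emph{clusters} $X_j\coloneqq a^{-1}(C_j)$, $j\in[p]$, form a partition of $V(H)$, and
\begin{equation}\label{eq:size}
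m<|X_j|\le 2s\qquad\text{for every }j\in[p].
\end{equation}

\subsection{Linking the clusters}

We want to connect the clusters in each of $t$ colours while placing few demands on each core. To this end, we give each cluster $b$ private \emph{slots}, which are new elements distinct from the vertices.

A \emph{link} $e$ consists of a colour $i\in[t]$, an edge $uv$ of $H$ whose ends lie in distinct clusters $X_j$ and $X_{j'}$, one slot of $X_j$, and one slot of $X_{j'}$. Its \emph{terminals} are $a(u)\in C_j$ and $a(v)\in C_{j'}$. Let $R(e)$ be the four-element set consisting of its two terminals and its two slots.

Let $\Gamma$ be the multigraph on $[t]\times[p]$ in which each such link is an edge between $(i,j)$ and $(i,j')$. The links of colour $i$ form a multigraph $\Gamma_i$ on $\{i\}\times[p]$, which is connected because $H$ is.

\begin{lemma}\label{lem:links}
There is a set $\mathcal B$ of links such that the sets $R(e)$, $e\in\mathcal B$, are pairwise disjoint and, for each $i\in[t]$, the links of colour $i$ in $\mathcal B$ form a spanning tree of $\Gamma_i$.
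\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:matroid} with $q=4$ to the graphic matroid of $\Gamma$, which has rank $t(p-1)$. Let $I$ be a forest of $\Gamma$ with $d\coloneqq t(p-1)-|I|\ge1$, and let $Y$ be a set with $|Y|\le8(d-1)$. We must find a link $e\notin\cl(I)$ with $R(e)\cap Y=\emptyset$.

Let $c_i$ be the number of components of the forest induced by $I$ on $\{i\}\times[p]$. Then $d=\sum_i(c_i-1)$. Fix a colour $i$ for which $c\coloneqq c_i$ is largest. We have $c\ge2$ and
\begin{equation}\label{eq:Y}
|Y|<8t(c-1).
\end{equation}
For each of the $c$ components, take the union of the corresponding clusters. This gives a partition of $V(H)$ into sets $U_1,\dots,U_c$.

Let $Z$ be the set of vertices $v\in V(H)$ such that $a(v)\in Y$ or all the slots of the cluster of $v$ belong to $Y$. A vertex in $Y$ accounts for at most two vertices of $Z$. By~\eqref{eq:size}, a full set of $b$ slots accounts for at most $2s$ vertices. Since $2\le 2s/b$, we obtain
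\begin{equation}\label{eq:Z}
|Z|\le\frac{2s}{b}\,|Y|=\frac{4rm}{b}\,|Y|.
\end{equation}

\begin{claim}\label{cl:edge}
Some edge of $H-Z$ joins two different sets among $U_1,\dots,U_c$.
\end{claim}

\begin{proofclaim}
Suppose not. By~\eqref{eq:size}, at most $|Z|/m$ of the sets $U_1,\dots,U_c$ are contained in $Z$. Each of the others contains a component of $H-Z$. By Lemma~\ref{lem:tough}, there are at most $1+r|Z|/(k-1)\le1+|Z|/(3m)$ such components. Using~\eqref{eq:Z} and~\eqref{eq:Y}, we get
\[
c-1\le\frac{4|Z|}{3m}\le\frac{16r}{3b}\,|Y|<\frac{128rt}{3b}\,(c-1)=\frac{128}{129}\,(c-1),
\]
a contradiction.
\end{proofclaim}

Let $uv$ be an edge given by Claim~\ref{cl:edge}. As $u,v\notin Z$, neither $a(u)$ nor $a(v)$ belongs to $Y$, and the clusters of $u$ and $v$ both have a slot outside $Y$. The colour $i$, the edge $uv$ and these two slots form a link $e$ with $R(e)\cap Y=\emptyset$. It joins two different components of the forest $I$, so $e\notin\cl(I)$, as required.
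\end{proof}

\subsection{Routing inside the cores}

It remains to join the links of each colour inside the cores. As in~\cite{DM82}, we remove small connected dominating sets one after the other. Every vertex of a core that is left unused will then be a relay.

\begin{lemma}\label{lem:sets}
There are pairwise disjoint sets $D_1,\dots,D_t\subseteq V(H)$ such that each $D_i\cup\{\rho\}$ is connected, and all but at most $88rt$ vertices of each core $C_j$ are relays.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be given by Lemma~\ref{lem:links}. Fix $j\in[p]$, and let $A_j$ be the set of terminals of links of $\mathcal B$ that lie in $C_j$. Each vertex of $A_j$ is a terminal of exactly one link of $\mathcal B$. These links use distinct slots of $X_j$, so $|A_j|\le b$.

For $i=1,\dots,t$ in turn, we use Lemma~\ref{lem:DM} to choose a connected dominating set $Q_{i,j}$, of size at most $2r-1$, in the graph
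\[
G\bigl[C_j\setminus(A_j\cup Q_{1,j}\cup\dots\cup Q_{i-1,j})\bigr].
\]
This graph is non-empty and connected, because at most $b+2rt=45rt<m$ vertices have been deleted from an $m$-connected graph. Its independence number is at most $r$ by the definition of a core.

Let $F_j\coloneqq C_j\setminus(A_j\cup Q_{1,j}\cup\dots\cup Q_{t,j})$. Every vertex of $F_j$ has a neighbour in $Q_{i,j}$ for each $i\in[t]$. Every vertex of $C_j$ has at least $m-45rt\ge b$ neighbours in $F_j$. We can therefore choose, for each $x\in A_j$, a neighbour $x^*\in F_j$ so that these neighbours are distinct.

Having done this for every $j$, we let $D_i$ consist of
\begin{itemize}
\item the sets $Q_{i,1},\dots,Q_{i,p}$, and
\item the vertices $u$, $v$, $a(u)$, $a(v)$, $a(u)^*$ and $a(v)^*$, for every link of $\mathcal B$ with colour $i$ and edge $uv$.
\end{itemize}
An end $u$ of the edge of a link is either the terminal $a(u)$ itself or the vertex of $L$ matched to $a(u)$. As the terminals of the links of $\mathcal B$ are pairwise distinct, the sets $D_1,\dots,D_t$ are pairwise disjoint.

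Consider a link of $\mathcal B$ with colour $i$ and edge $uv$, where $u\in X_j$ and $v\in X_{j'}$. In the sequence
\[
a(u)^*,\ a(u),\ u,\ v,\ a(v),\ a(v)^*,
\]
consecutive vertices are equal or adjacent. The first vertex has a neighbour in $Q_{i,j}$, and the last has a neighbour in $Q_{i,j'}$. Since the links of colour $i$ form a spanning tree of $\Gamma_i$, the set $D_i$ is connected. It contains the non-empty set $Q_{i,1}\subseteq C_1$, whose vertices are adjacent to $\rho$. So $D_i\cup\{\rho\}$ is connected.

Finally, the only vertices of $C_j$ in $D_1\cup\dots\cup D_t$ are the vertices $x$ and $x^*$ for $x\in A_j$, and those of the sets $Q_{i,j}$. There are at most $2b+2rt=88rt$ of them. Every other vertex of $C_j$ belongs to $F_j$, so it sees all colours and is a relay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:criterion} to the sets $D_1,\dots,D_t$ of Lemma~\ref{lem:sets} and the cores $C_1,\dots,C_p$. A vertex of $C_j$ has at least $m$ neighbours in $C_j$, so the number of relays among them is at least
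\[
m-88rt=12rt\ge t+10rt=t+s/\lambda.
\]
This is condition (i). By Lemma~\ref{lem:cores}, a vertex of $L$ has at least
\[
s=200r^2t\ge2t(20r+1)=2t(\lambda+1)
\]
neighbours in $K$, which is condition (ii). Hence $G$ has $t$ spanning trees that are independent at $\rho$. As $\rho$ was arbitrary, $\ist(G)\ge t$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Large induced stars}

Removing the dependence on $r$ from Theorem~\ref{thm:main} would prove Conjecture~\ref{conj:IZ} up to a constant factor for all graphs. We used the excluded star to find the cores and to bound the number of components in Lemma~\ref{lem:tough}. It would be interesting to know whether the second property alone suffices. Recall that $G$ is \emph{$\tau$-tough} if, for every set $Z$ whose deletion disconnects $G$, the graph $G-Z$ has at most $|Z|/\tau$ components.

\begin{problem}
Does every non-complete $\tau$-tough graph $G$ satisfy $\ist(G)=\Omega(\tau)$?
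\end{problem}

\subsection{Claw-free graphs}

Our constant for claw-free graphs is far from the conjectured value $1$.

\begin{problem}
Does every $k$-connected claw-free graph $G$ satisfy $\ist(G)\ge(1-o(1))k$?
\end{problem}

\subsection{Algorithms}

All the steps of our construction take polynomial time, except for the extremal choice in the proof of Lemma~\ref{lem:matroid}.

\begin{problem}
For fixed $r$, can $\Omega(k)$ independent spanning trees of a $k$-connected $K_{1,r+1}$-free graph be found in polynomial time?
\end{problem}

\end{document}
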